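# Optimal classification rates for all smoothness and margin exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audibert and Tsybakov (2007) proved that classification in $\mathbb R^d$, with a $\beta$-Hölder regression function, margin exponent $\alpha$ and the strong density assumption, is possible with excess risk $O(n^{-\beta(1+\alpha)/(2\beta+d)})$. Their matching lower bound requires $\alpha\beta\le d$, which excludes every rate faster than $1/n$. We determine the minimax rate for all $\alpha,\beta,d$. Polynomial rates faster than $1/n$ are minimax optimal in every dimension $d\ge2$, while for $d=1$ and $\alpha\beta>1$ the exponent is a step function of $\alpha$. We also determine the optimal rate for a fixed distribution. It is polynomially faster than the minimax rate exactly when $d=1$ and $1/\beta<\alpha\le1/2$. Finally, we solve the minimax problem for designs on a cube or any other convex polytope.

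## 1. The problem and the results

Merkl and Mohammadi [MM] studied two $C^1$ class densities on an interval that cross transversally. They showed that the excess risk $n^{-2/3}$ cannot be improved uniformly, and that it cannot be improved by any prescribed diverging factor even if the distribution is held fixed as $n\to\infty$. They left higher dimensions for future work. We answer both questions, uniform and fixed-distribution, in the standard general model of smooth classification.

### The model

Let $(X,Y)\in\mathbb R^d\times\{\pm1\}$ have law $P$, let $\mu$ be the law of $X$, and put $g(x)=E[Y\mid X=x]$. A *rule* is a sequence of classifiers $\hat f_n$, each computed from $n$ independent observations. Its excess risk is
$$\mathcal E_n(P)=E\int |g|\,\mathbf 1\{\hat f_n g<0\}\,d\mu .$$

Write $|\cdot|$ for the maximum norm, $B(x,r)$ for its closed balls, and $\lambda$ for Lebesgue measure. Fix $\alpha,\beta>0$ and put $\ell=\lceil\beta\rceil-1$ and
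$$\|g\|_\beta=\max_{\nu_1+\dots+\nu_d\le \ell}\|\partial^\nu g\|_\infty+\max_{\nu_1+\dots+\nu_d=\ell}\ \sup_{x\ne y}\frac{|\partial^\nu g(x)-\partial^\nu g(y)|}{|x-y|^{\beta-\ell}} .$$
The class $\mathcal P=\mathcal P(\alpha,\beta,d,M)$ consists of the laws satisfying three conditions.

- **(H)** $g$ has a version on $\mathbb R^d$ with $\|g\|_\beta\le M$.
- **(MA)** $\mu(0<|g|\le t)\le Mt^\alpha$ for all $t>0$.
- **(SD)** $\mu$ has a density lying in $[1/M,M]$ on a compact set $A\subset[-M,M]^d$ and vanishing elsewhere. The set $A$ is *regular*: $\lambda(A\cap B(x,r))\ge r^d/M$ for $x\in A$ and $r\le1$.

Up to the values of the constants, this is the class $\mathcal P_\Sigma$ of [AT, Definition 3.1]. We assume $M\ge M_0(\alpha,\beta,d)$; this is needed only for lower bounds. Rules may depend on $\alpha,\beta,d,M$.

The minimax risk is $\mathcal R_n=\inf_{\hat f_n}\sup_{P\in\mathcal P}\mathcal E_n(P)$. We call $r_n$ the *individual rate* if both of the following hold.

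- **(U)** Some rule satisfies $\mathcal E_n(P)=O(r_n)$ for every fixed $P\in\mathcal P$.
- **(L)** There is $c>0$ such that, for every rule and every infinite $\mathcal N\subset\mathbb N$, some $P\in\mathcal P$ satisfies $\limsup_{n\in\mathcal N}\mathcal E_n(P)/r_n\ge c$.

Since $\mathcal N$ is arbitrary, (L) implies $\mathcal R_n\gtrsim r_n$.

### Previous results

Audibert and Tsybakov proved $\mathcal R_n\lesssim n^{-\beta(1+\alpha)/(2\beta+d)}$ for all parameters, and the matching lower bound for $\alpha\beta\le d$ [AT, Theorems 3.3 and 3.5]. Their main discovery was that the upper bound can be "super-fast", that is, $o(1/n)$. This happens when $\alpha>1+d/\beta$. They point out that their lower bound does not cover this case. To my knowledge the gap has remained open, and the restriction $\alpha\beta\le d$ is still quoted in 2026 [Z].

For the uniform design, standard constructions handle $\alpha\beta\le1$ (see [RZ]) and $\alpha=1$ (see [LCK]).

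Individual lower bounds without a margin condition go back to Antos and coauthors [AL, A, AGK]. For smoothness classes they lose a factor that tends to zero arbitrarily slowly. Recent work settles fixed-distribution rates for concept classes [BHM, HM] and minimax rates for VC classes under the margin condition [HWX]. Those results constrain the classifier rather than $g$, and do not cover $\mathcal P$.

### New results

Define the effective margin exponent
$$\alpha_*=\begin{cases}\infty&\text{if }\alpha(\beta\wedge1)>d,\\ 1/\lfloor1/\alpha\rfloor&\text{if }d=1\text{ and }1/\beta<\alpha\le1,\\ \alpha&\text{otherwise.}\end{cases}$$

**Theorem 1 (minimax rates).** *If $\alpha_*<\infty$, then*
$$\mathcal R_n\asymp n^{-\beta(1+\alpha_*)/(2\beta+d)} .$$
*If $\alpha_*=\infty$, then $e^{-Cn}\lesssim\mathcal R_n\lesssim e^{-cn}$.*

The new range is $d/\beta<\alpha\le d$; the exponential case follows quickly from [AT]. In particular, the super-fast rates are exactly optimal when $1+d/\beta<\alpha\le d$. Every exponent in $(1,(d+1)/2)$ occurs.

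**Theorem 2 (individual rates).** *Suppose $\alpha_*<\infty$.*

*(a) If $d\ge2$ or $\alpha\beta\le d$, the individual rate is $n^{-\beta(1+\alpha)/(2\beta+d)}$.*

*(b) If $d=1$ and $1/\beta<\alpha\le1$, put $k=\lfloor1/\alpha\rfloor$. The individual rate is $n^{-\gamma/(2\beta+1)}$, where*
$$\gamma=\min_{m\text{ odd},\ 1\le m\le k}(m+1)(\beta-m+1).$$

For $1<m<\beta$ we have $\beta-m+1>\beta/m$. Hence $\gamma>\beta(1+1/k)$ exactly when $k\ge2$. For example, if $d=1$, $\alpha=1/2$ and $\beta=3$, the minimax rate is $n^{-9/14}$, yet one rule achieves $O(n^{-6/7})$ at *every* distribution in the class.

Next fix a compact convex set $\Omega$ with nonempty interior. Let $\mathcal R_n(\Omega)$ be the minimax risk over the laws in $\mathcal P$ with $A=\Omega$. Here $M_0$ may also depend on $\Omega$.

**Theorem 3 (convex designs).**

*(a) If $\alpha(\beta\wedge1)>1$, then $e^{-Cn}\lesssim\mathcal R_n(\Omega)\lesssim e^{-cn}$.*

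*(b) Let $\alpha(\beta\wedge1)\le1$. If $\Omega$ is a polytope, or $d\ge4$, or $\alpha\notin(d/\beta,1)$, then $\mathcal R_n(\Omega)\asymp n^{-\beta(1+\alpha_*)/(2\beta+d)}$.*

*(c) If $\Omega$ is the Euclidean unit disc in $\mathbb R^2$, $\beta\ge3$ and $5/6<\alpha<1$, then $\mathcal R_n(\Omega)\asymp n^{-\beta/(\beta+1)}\log n$.*

*All these lower bounds hold with $\mu$ uniform on $\Omega$.*

Thus on a cube the optimal rate is either slower than $1/n$ or exponential. Part (c) shows that the proviso in (b) cannot be dropped: the square and the disc have different minimax exponents. We do not determine $\mathcal R_n(\Omega)$ in the other cases excluded from (b).

## 2. Tools

Throughout,
$$h=n^{-1/(2\beta+d)},\qquad \delta=h^\beta,\qquad\text{so that}\quad n\delta^2h^d=1 .$$
For a sequence of sample sizes $n_j$ we write $h_j,\delta_j$. Constants depend only on $\alpha,\beta,d,M$ and $\Omega$, except in §5.2.

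**Plug-in bounds.** Under (H) and (SD), there is an estimator with $\Pr(|\hat g(x)-g(x)|\ge t)\le Ce^{-ct^2/\delta^2}$ for all $t>0$ and $\mu$-almost every $x$ [AT, Theorem 3.2]. Its sign therefore satisfies
$$\mathcal E_n(P)\le C\sum_{j\ge0}2^j\delta\, e^{-c4^j}\mu(0<|g|\le2^j\delta).\tag{1}$$
If in addition $\mu(0<|g|\le t_0)=0$ for a fixed $t_0>0$, some rule has risk at most $Ce^{-cn}$, uniformly [AT, Proposition 3.7].

**Sublevel sets on the line.** Let $\|p\|$ be the largest absolute coefficient of a polynomial $p$. For each $\kappa>0$ there is $c>0$ such that
$$\lambda\{t\in[-2,2]:|p(t)|<c\|p\|\}\le\kappa\qquad\text{whenever }\deg p\le\ell.\tag{2}$$
Otherwise a limit of normalized polynomials would vanish on a set of positive measure.

If $m\ge1$ and $|g^{(m)}|\ge c$ on an interval $J$, then
$$\lambda\{x\in J:|g(x)|\le t\}\le C_m(t/c)^{1/m}.\tag{3}$$
This classical bound [CCW] follows by taking a divided difference at $m+1$ well-separated points of the set.

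**Bumps.** Fix a smooth $\phi:\mathbb R^d\to[0,1]$ equal to $1$ on $B(0,1)$ and supported in the interior of $B(0,2)$. Put $\phi_{x,h}=\phi((\cdot-x)/h)$. Then $\|\delta\phi_{x,h}\|_\beta\le C$.

A sum of such functions, with bounded coefficients and boundedly overlapping supports, also has bounded norm, since each difference quotient involves boundedly many terms. Our infinite sums have scales tending to zero and converge in $C^\ell$, so the same holds for them.

In each lower bound we give formulas for regression functions on a fixed bounded set. They are always to be multiplied by a smooth cutoff equal to $1$ on that set, and by a small constant that makes $|g|\le1/2$. This affects only constants.

**Testing.** For a given rule put $e_g(x)=P_g^n(\hat f_n(x)g(x)<0)$. Let two laws share $\mu$ and have $|g|,|g'|\le1/2$. Their Kullback–Leibler divergence is at most their $\chi^2$-divergence, hence at most $2\int(g-g')^2d\mu$. The inequality $\int\min(dP,dQ)\ge\frac12e^{-\mathrm{KL}(P,Q)}$ [T, Lemma 2.6] gives
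$$e_g(x)+e_{g'}(x)\ge\tfrac12\exp\Big(-2n\int(g-g')^2d\mu\Big)\qquad\text{if }g(x)g'(x)<0.\tag{4}$$

The next lemma combines Assouad's method with the Fatou argument used for individual lower bounds in [AL, AGK].

**Lemma 4.** *Let $I$ be a disjoint union of nonempty finite sets $I_1,I_2,\dots$. Fix $\mu$ and a measurable family $g_\sigma$, $\sigma\in\{0,1\}^I$, with $|g_\sigma|\le1/2$. Let $\sigma^i$ denote $\sigma$ with coordinate $i$ flipped. Suppose there are sets $E_i(\sigma)=E_i(\sigma^i)$, depending measurably on $\sigma$ and disjoint for distinct $i\in I_j$, such that for all $\sigma$ and $i\in I_j$:*

*(i) $n_j\int(g_\sigma-g_{\sigma^i})^2d\mu\le K$;*

*(ii) $g_\sigma g_{\sigma^i}<0$ on $E_i(\sigma)$, and $\int_{E_i(\sigma)}|g_\sigma|\wedge|g_{\sigma^i}|\,d\mu\ge s_j/|I_j|>0$.*

*Put $c=e^{-2K}/4$. Then every rule has $\sup_\sigma\mathcal E_{n_j}(P_\sigma)\ge cs_j$ for each $j$. If there are infinitely many $I_j$, a single $\sigma$ satisfies $\limsup_j\mathcal E_{n_j}(P_\sigma)/s_j\ge c$.*

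*Proof.* Let $\nu_{i,\sigma}$ be the probability measure on $E_i(\sigma)$ proportional to $(|g_\sigma|\wedge|g_{\sigma^i}|)\,d\mu$. It does not depend on $\sigma_i$. At sample size $n_j$ put
$$F_j(\sigma)=|I_j|^{-1}\sum_{i\in I_j}\int e_{g_\sigma}\,d\nu_{i,\sigma}\in[0,1].$$
By (ii), $\mathcal E_{n_j}(P_\sigma)\ge s_jF_j(\sigma)$. Draw $\sigma$ by fair coin tosses. Pairing $\sigma$ with $\sigma^i$ and using (4) gives $EF_j\ge c$. The reverse Fatou lemma gives $E\limsup_jF_j\ge c$. ∎

## 3. Upper bounds: the margin condition improves itself

**Proposition 5.** *Let $P\in\mathcal P$, and let $Z$ be the closure of $\{x\in A:g(x)\ne0\}$.*

*(a) If $\alpha(\beta\wedge1)>d$, then $|g|\ge c$ on $Z$.*

*(b) If $d=1$, $1/\beta<\alpha\le1$ and $k=\lfloor1/\alpha\rfloor$, then $\max_{0\le j\le k}|g^{(j)}|\ge c_0>0$ on $Z$. Moreover $\mu(0<|g|\le t)\le Ct^{1/k}$ for all $t>0$.*

*Proof.* (a) Put $b=\beta\wedge1$. Then $|g(x)-g(y)|\le dM|x-y|^b$. Let $x\in A$ and $t=|g(x)|>0$, and put $r=(t/(2dM))^{1/b}\le1$. On $B(x,r)$ we have $0<|g|\le2t$. Thus $r^d/M^2\le M(2t)^\alpha$. Since $\alpha>d/b$, this forces $t\ge c$.

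(b) Note that $k\le\ell$. Fix $x\in A$ with $g(x)\ne0$. For $r\le1$ put
$$p_r(t)=\sum_{j\le\ell}g^{(j)}(x)\frac{(rt)^j}{j!},\qquad N(r)=\|p_r\|.$$
Then $|g(x+rt)-p_r(t)|\le Mr^\beta$ for $|t|\le1$.

By regularity and (2), the set of $t\in[-1,1]$ with $x+rt\in A$ and $|p_r(t)|\ge cN(r)$ has measure at least $1/(2M)$. Put $K=2M/c$. If $N(r)\ge Kr^\beta$, then $0<|g(x+rt)|\le CN(r)$ on this set. So (MA) gives
$$N(r)\ge Kr^\beta\quad\Longrightarrow\quad N(r)\ge c'r^{1/\alpha}.\tag{5}$$

Since $\beta>1/\alpha$, there is a constant $r_1\in(0,1]$ with $c'r^{1/\alpha}>Kr^\beta$ on $(0,r_1]$. By (5), the equality $N(r)=Kr^\beta$ is impossible there. We have $N(r)>Kr^\beta$ for small $r$, because $g(x)\ne0$. By continuity this inequality persists on $(0,r_1]$. Hence $N(r)\ge c'r^{1/\alpha}$ on that whole interval.

The coefficients of $p_r$ with $j>k$ are at most $Mr^{k+1}$, and $k+1>1/\alpha$. Taking $r$ to be a small constant proves the first claim at $x$. It extends to $Z$ by continuity.

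Now split $[-M,M]$ into boundedly many intervals on which each $g^{(j)}$, $j\le k$, varies by at most $c_0/2$. On an interval meeting $Z$, one of these derivatives has absolute value at least $c_0/2$ throughout. For $t<c_0/2$, apply (3) on each such interval. For larger $t$ the bound is trivial. ∎

Proposition 5 and the plug-in bounds give the upper bounds in Theorems 1, 2(a) and 3(b). The exponential lower bounds in Theorems 1 and 3(a) follow from (4) with $g\equiv1/2$ and $g'\equiv-1/2$.

The polynomial lower bounds in Theorem 1 will follow from Theorem 2(a) and from the case $d=1$ of Theorem 3(b).

## 4. The lower bound in Theorem 2(a)

Fix an infinite set $\mathcal N$. We choose rapidly increasing $n_j\in\mathcal N$, and call the objects built for $n_j$ *stage $j$*. No constant depends on this choice. In both constructions $\mu$ is uniform on $A$ and may be revealed to the statistician.

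### 4.1 The range $d\ge2$, $d/\beta<\alpha\le d$

Here $h^d\gg\delta^\alpha$, so a single isolated bump of height $\delta$ and width $h$ already violates (MA). We instead add bumps to a polynomial that vanishes only at the boundary of the support. A bump changes the Bayes label only on a thin plate, much smaller than the bump itself. The new zero set passes through a gap in the support.

**Parameters.** Put
$$k=\lfloor d/\alpha\rfloor,\qquad\theta=\frac{k\alpha-1}{d-1}.$$
Then $1\le k<\beta$ and $d/2<k\alpha\le d$, so $0<\theta\le1$. Write $x=(u,y)\in\mathbb R\times\mathbb R^{d-1}$ and set
$$w_j=\delta_j^{1/k},\quad R_j=w_j^\theta,\quad b_j=h_j\wedge R_j,\quad S_j=h_j+R_j,\quad z_j=(30S_j,0,\dots,0)\in\mathbb R^{d-1}.$$
Since $k<\beta$, we can choose the $n_j$ so that
$$4w_j\le h_j,\qquad 34S_1\le1,\qquad34S_{j+1}\le w_j .$$
Note that $w_j\le b_j$.

**The support.** For $j\in\mathbb N\cup\{\infty\}$, with $w_\infty=0$ and $z_\infty=0$, define the convex body
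$$T_j=\{(u,y):4w_j\le u\le1,\ |y-z_j|\le4u^\theta\}.$$
For finite $j$ put $L_j=\lfloor R_j/b_j\rfloor\ge1$. Let $y_i$, $i\in I_j$, run through $z_j+4b_j\{0,\dots,L_j-1\}^{d-1}$, and define the plates
$$E_i=[w_j,2w_j]\times B(y_i,b_j).$$
Let $A$ be the union of all the bodies and plates. It is compact, because limits of points from stages $j\to\infty$ lie in $T_\infty$.

The plates of stage $j$ are disjoint and satisfy $|y-z_j|\le4R_j$. Hence every point of stage $j$, in the body or in a plate, satisfies
$$u\ge w_j,\qquad|y-z_j|\le4u^\theta.\tag{6}$$

**Regularity.** The bodies $T_j$ have bounded diameter and contain $[1/2,1]\times B(z_j,1)$. Contracting $T_j$ towards $x\in T_j$ shows that $\lambda(T_j\cap B(x,r))\ge cr^d$ for $r\le1$.

Now let $x=(u,y)$ lie in a plate of stage $j$. If $r\le6w_j$, the plate itself has volume at least $(r/6)^d$ in $B(x,r)$. If $r>6w_j$, then $B(x,r)$ contains the ball of radius $r/2$ about the point $(4w_j,y)\in T_j$. So (SD) holds.

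**Mass near $u=0$.** Given $0<\rho\le1$, let $j$ be the least index with $w_j\le\rho$. Earlier stages miss $\{u\le\rho\}$. Later stages $j'$ have $|z_{j'}|\le w_j\le\rho^\theta$. By (6),
$$A\cap\{u\le\rho\}\subset[0,\rho]\times\big(B(z_j,4\rho^\theta)\cup B(0,5\rho^\theta)\big).$$
Therefore
$$\mu(u\le\rho)\le C\rho^{1+\theta(d-1)}=C\rho^{k\alpha}.\tag{7}$$

**The regression functions.** Put
$$g_\sigma(u,y)=u^k-\sum_j\sum_{i\in I_j}\sigma_i\,3^k\delta_j\,\phi_{(0,y_i),h_j}(u,y).$$
The bumps of stage $j$ are supported in $\{|y-z_j|\le4S_j\}$, hence in $\{26S_j\le|y|\le34S_j\}$. So bumps from different stages have disjoint supports. If a stage has more than one bump, then $b_j=h_j$ and the centres are at least $4h_j$ apart. Thus all the supports are disjoint, and (H) holds.

We claim that
$$|g_\sigma|\ge u^k/4\quad\text{on }A.\tag{8}$$
It suffices to consider $x\in A$ in the support of a bump of stage $j$. If $u\ge4w_j$, then $g_\sigma\ge u^k-(3w_j)^k\ge u^k/4$.

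Suppose $u<4w_j$. Then $x$ lies neither in $T_j$ nor in an earlier stage. It does not lie in a later stage either, since (6) would give
$$|y|\le w_j+4(4w_j)^\theta\le17S_j<26S_j .$$
So $x\in E_i$ for some $i\in I_j$. On $E_i$ the $i$th bump equals $1$, and
$$g_\sigma=u^k\ \text{ if }\sigma_i=0,\qquad g_\sigma=u^k-(3w_j)^k\le-u^k/2\ \text{ if }\sigma_i=1.\tag{9}$$
This proves (8). Together, (7) and (8) give $\mu(|g_\sigma|\le t)\le Ct^\alpha$. Thus every $P_\sigma$ belongs to $\mathcal P$.

**Conclusion.** Condition (i) of Lemma 4 holds because $n_j\delta_j^2h_j^d=1$. By (9), flipping $\sigma_i$ reverses the sign of $g_\sigma$ on $E_i$, and $|g_\sigma|\ge\delta_j/2$ there. The plates of stage $j$ have equal volumes, with total
$$w_j(2b_jL_j)^{d-1}\ge w_jR_j^{d-1}=w_j^{k\alpha}=\delta_j^\alpha .$$
So (ii) holds with $s_j=c\delta_j^{1+\alpha}$. This proves (L). ∎

### 4.2 The range $\alpha\beta\le d$

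This is a multiscale version of the construction in [AT]. Put $m_j=\lceil\delta_j^\alpha h_j^{-d}\rceil$, so that $\delta_j^\alpha\le m_jh_j^d\le2\delta_j^\alpha$. Choose the $n_j$ so that $\delta_{j+1}\le\delta_j/2$ and $(2^{-j},2^{1-j})^d$ contains $m_j$ disjoint cubes $Q_i=B(x_i,3h_j)$, $i\in I_j$. Set
$$A=[0,1]^d\setminus\bigcup_j\bigcup_{i\in I_j}\{h_j<|x-x_i|<2h_j\},\qquad g_\sigma=\sum_j\sum_{i\in I_j}(2\sigma_i-1)\delta_j\phi_{x_i,h_j}.$$

To check regularity, note that $A\cap Q_i$ is a union of cubes of side $h_j$, contains $\partial Q_i$, and fills at least a fraction $3^{-d}$ of $Q_i$. Let $x\in A$, $r\le1$ and $B'=B(x,r/4)\cap[0,1]^d$.

- Suppose every $Q_i$ meeting $B'$ has side at most $r/2$. The union of $B'$ and these cubes lies in $B(x,r)$, and $A$ fills at least a fraction $3^{-d}$ of it.
- Otherwise $B'$ meets $A\cap Q_i$ for a cube with $h_j>r/12$. Then $A\cap B(x,r)$ contains a cube of side $r/12$.

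So (SD) holds, and (H) holds by disjointness. On $A$, the function $|g_\sigma|$ equals $\delta_j$ on the cores $E_i=B(x_i,h_j)$ of stage $j$, and it vanishes outside the cores. Hence
$$\mu(0<|g_\sigma|\le t)\le C\sum_{j:\ \delta_j\le t}\delta_j^\alpha\le Ct^\alpha .$$
Lemma 4 applies with $s_j=c\delta_j^{1+\alpha}$. This completes the proof of Theorem 2(a). ∎

## 5. Proof of Theorem 2(b)

Here $d=1$ and $k=\lfloor1/\alpha\rfloor\le\ell$. A fixed $g$ has finitely many relevant zeros. A zero of order $m$ is a simple zero of $g^{(m-1)}$, so it can be located to within $h^{\beta-m+1}$. We show that this determines the rate.

### 5.1 Lower bound

Fix an odd $m\le k$, and let $\mu$ be uniform on $[-1,1]$. Put $t_j=h_j^{\beta-m+1}$. Since $\beta>m$, we can choose $n_j\in\mathcal N$ with
$$h_1\le\tfrac14,\qquad t_j\le\varepsilon h_j,\qquad h_{j+1}\le\varepsilon t_j,$$
where $\varepsilon=\varepsilon(m)$ is a small constant. For $\sigma\in\{0,1\}^{\mathbb N}$ let $a_j=\sum_{i\le j}\sigma_it_i$, with $a_0=0$, and let $a=\lim a_j$. Define
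$$\psi_j(x)=\phi_{a_{j-1},h_j}(x)\big[(x-a_j)^m-(x-a_{j-1})^m\big],\qquad g_\sigma(x)=x^m+\sum_j\psi_j(x).$$

The bracket equals $\delta_j$ times a polynomial in $(x-a_{j-1})/h_j$ of degree less than $m$ with bounded coefficients. Thus
$$\|\psi_j\|_\beta\le C,\qquad\|\psi_j^{(r)}\|_\infty\le Ch_j^{\beta-r}\ \ (r\le\ell),\qquad\|\psi_j\|_{L^2}\le Cn_j^{-1/2}.$$
Since $m\le\ell$, the derivative $\psi_j^{(\ell)}$ is supported in $\{h_j\le|x-a_{j-1}|\le2h_j\}$. These sets are disjoint, so (H) holds.

The intervals $J_j=B(a_{j-1},2h_j)$ decrease to $\{a\}$. Outside $J_1$ we have $g_\sigma=(x-a_0)^m$. On $J_j\setminus J_{j+1}$ the sum telescopes to a convex combination of $(x-a_{j-1})^m$ and $(x-a_j)^m$. The first of these has positive weight only if $|x-a_{j-1}|>h_j$.

So whenever $(x-a_i)^m$ has positive weight, $|x-a_i|>h_{i+1}$. On the other hand, $|a-a_i|\le2\varepsilon h_{i+1}$. For small $\varepsilon$ it follows that
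$$\tfrac12\le g_\sigma(x)/(x-a)^m\le2\qquad(x\ne a).\tag{10}$$
This gives (MA), since $1/m\ge\alpha$.

Apply Lemma 4 with $I_j=\{j\}$. Flipping $\sigma_j$ changes only the $\psi_i$ with $i\ge j$. It therefore changes $g_\sigma$ by $O(n_j^{-1/2})$ in $L^2$, which is (i). It also moves $a$ by $t_j$. Let $E_j(\sigma)$ be the open interval between the two zeros. By (10), condition (ii) holds with
$$s_j=ct_j^{m+1}=ch_j^{(m+1)(\beta-m+1)}.$$
Choosing the minimizing $m$ proves (L).

### 5.2 Upper bound

The rule refines pilot estimates of the zeros by local regression, as [MM] do for a simple zero. It must also detect the order of each zero.

**Estimating derivatives.** For $x\in\mathbb R$ put $v_i=(X_i-x)/h$ and
$$U_i=(1,v_i,\dots,v_i^\ell)^\top\mathbf 1\{|v_i|\le2\},\qquad H=(nh)^{-1}\sum_iU_iU_i^\top .$$
Suppose $\operatorname{dist}(x,A)\le h$. By (SD) and (2), $EH\succeq2\kappa\,\mathrm{Id}$ for some $\kappa=\kappa(\beta,M)>0$. Define $\hat g_j(x)$, for $j\le\ell$, by
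$$\big(\hat g_j(x)h^j/j!\big)_{j\le\ell}=H^{-1}(nh)^{-1}\sum_iU_iY_i$$
if $H\succeq\kappa\,\mathrm{Id}$, and as $0$ otherwise. By Bernstein's inequality the second case has probability at most $Ce^{-cnh}$.

Let $\vartheta=(g^{(j)}(x)h^j/j!)_{j\le\ell}$. In the first case the error in estimating $\vartheta$ is $H^{-1}V$, where
$$V=(nh)^{-1}\sum_iU_i(Y_i-U_i^\top\vartheta).$$
Taylor's formula gives $EV=O(h^\beta)$. The summands are bounded, and each is nonzero with probability $O(h)$. By Rosenthal's inequality, every $L^q$ norm of $V-EV$ is $O((nh)^{-1/2})=O(h^\beta)$. Hence, for all $q\ge1$,
$$E|\hat g_j(x)-g^{(j)}(x)|^q\le C_qh^{q(\beta-j)}.\tag{11}$$

**The rule.** Put $\tau=1/\log n$, and let $G$ be the set of points of $h\mathbb Z$ within $h$ of some $X_i$.

1. For $1\le m\le k$, call $x\in G$ *$m$-flagged* if $|\hat g_m(x)|\ge\tau$ and $|\hat g_j(x)|\le2h|\hat g_m(x)|$ for all $j<m$.
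2. Select a maximal set of flagged points with mutual distances greater than $6h$.
3. For a selected $m$-flagged $x$, put $\hat p_x(v)=\sum_{j\le\ell}\hat g_j(x)(v-x)^j/j!$. Let $\hat a$ minimize $|\hat p_x^{(m-1)}|$ on $B(x,3h)$. At $v\in B(\hat a,\tau)$, predict the sign of $\hat g_m(x)(v-\hat a)^m$.
4. Everywhere else, predict the sign of $\hat g_0$ at the nearest point of $G$.

Resolve ties and conflicts by any fixed measurable convention.

**The zeros of a fixed $g$.** Fix $P$. Constants may now depend on $P$. By Proposition 5(b), every zero of $g$ in $Z$ has order at most $k$ and so is isolated. These zeros form a finite set $Z_0$. If $a\in Z_0$ has order $m$, then
$$g^{(j)}(x)\sim g^{(m)}(a)\frac{(x-a)^{m-j}}{(m-j)!}\qquad(x\to a,\ j\le m).\tag{12}$$
By compactness,
$$|g(x)|\ge c\min\{1,\operatorname{dist}(x,Z_0)\}^k\qquad(x\in Z).\tag{13}$$
The set $A$ has no isolated points. So every point of $A\setminus Z$ is a non-isolated zero of $g$, and all derivatives up to order $\ell$ vanish there.

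**A good event.** Put $\epsilon=(\beta-\ell)/2$. Let $\mathcal G$ be the event that both of the following hold:

- $G$ contains every grid point within $h/2$ of $A$;
- $|\hat g_j-g^{(j)}|\le h^{\beta-j-\epsilon}$ for all $j\le\ell$, at every grid point within $h$ of $A$.

By (SD), (11) and a union bound over $O(1/h)$ points, $\Pr(\mathcal G^c)$ decays faster than any power of $n$. On $\mathcal G$ the errors are at most $h^\epsilon$ for $j\le k$, and they are $o(h)$ for $j<k$. From now on assume that $\mathcal G$ holds and $n$ is large.

**The flags are correct.** Let $x$ be $m$-flagged, and take $x'\in A$ within $h$ of $x$. If $x'\notin Z$, then $|\hat g_m(x)|=O(h^\epsilon)<\tau$, a contradiction. So $x'\in Z$.

The flag condition with $j=0$ gives $g(x')=O(h)$. By (13), $|x-a|=O(h^{1/k})$ for some $a\in Z_0$. Let $p$ be the order of $a$.

- If $m<p$, then $|\hat g_m(x)|=O(h^{1/k}+h^\epsilon)<\tau$, a contradiction.
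- If $m>p$, the flag gives $\hat g_p(x)=O(h)$. But $\hat g_p(x)=g^{(p)}(a)+o(1)$, again a contradiction.

So $m=p$. The flag condition with $j=m-1$, together with (12), now gives $|x-a|\le3h$.

Conversely, (12) shows that the grid point nearest to a zero $a\in Z_0$ of order $m$ is $m$-flagged. Thus step 2 selects exactly one point $x$ for each $a\in Z_0$, and no others. Its flag is the order $m$ of $a$, and $\hat g_m(x)$ has the sign of $g^{(m)}(a)$.

**The risk.** For this $x$ put $\Delta_x=\sup_{B(x,3h)}|\hat p_x^{(m-1)}-g^{(m-1)}|$. Since $g^{(m-1)}(a)=0$, the definition of $\hat a$ gives $|g^{(m-1)}(\hat a)|\le2\Delta_x$. Also $|\hat a-a|\le6h$. So (12) yields $|\hat a-a|\le C\Delta_x$.

The point $x$ is one of at most seven deterministic grid points, each within $h$ of $A$. By (11) and Taylor's formula,
$$E\big[|\hat a-a|^{m+1}\mathbf 1_{\mathcal G}\big]\le Ch^{(m+1)(\beta-m+1)}.$$

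On $B(\hat a,\tau)$, by (12), the rule has no excess risk if $m$ is even. If $m$ is odd, it errs only between $a$ and $\hat a$, at cost $O(|\hat a-a|^{m+1})$.

At any other $v\in A$ with $g(v)\ne0$, (13) gives $|g(v)|\ge c\tau^k$. The estimate used in step 4 differs from $g(v)$ by $O(h)$, so its sign is correct.

Summing over $Z_0$ and adding $\Pr(\mathcal G^c)$ gives $\mathcal E_n(P)=O(h^\gamma)$. ∎

## 6. Proof of Theorem 3

Translate $\Omega$ so that $0$ is an interior point.

### 6.1 Part (a)

The second statement below is a form of [AT, Proposition 3.4].

**Lemma 6.** *Let $P\in\mathcal P$ have support $\Omega$. If $\alpha\beta>1$, then $\mu(g=0)\in\{0,1\}$. If $\alpha(\beta\wedge1)>1$, then $g$ does not take both signs on $\Omega$.*

*Proof.* If $U,V\subset\Omega$ have positive measure, then $\int\lambda(U\cap(V+v))\,dv>0$. So there are parallel segments from $V$ to $U$ whose lines have positive transversal measure. (For $d=1$ this means a single segment.) By convexity the segments lie in $\Omega$.

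Suppose $0<\mu(g=0)<1$. Take $U=\{|g|\ge t_1\}\cap\Omega$ for a small $t_1>0$, and let $V$ be the set of density points of $\{g=0\}\cap\Omega$. At such a point the Taylor polynomial of degree $\ell$ vanishes. Otherwise $g$ would be nonzero on a small open cone with that vertex.

On each segment take the last point at which the restriction of $g$ has vanishing Taylor polynomial. Beyond it the zeros of the restriction are isolated, and $|g|\le Cs^\beta$ at distance $s$. Fubini's theorem gives $\mu(0<|g|\le t)\ge ct^{1/\beta}$ for small $t$. This contradicts (MA) if $\alpha\beta>1$.

If $g$ takes both signs, use $V=\{g<0\}\cap\Omega$ and $U=\{g\ge t_1\}\cap\Omega$. For $t\le t_1$, each segment contains an interval of length $ct^{1/(\beta\wedge1)}$ on which $0<g\le t$. This contradicts (MA) if $\alpha(\beta\wedge1)>1$. ∎

Under the hypothesis of (a), either $g=0$ almost everywhere and every rule has zero excess risk, or $g$ has one strict sign almost everywhere. In the second case (MA) gives $|EY|\ge\frac12(2M)^{-1/\alpha}$. By Hoeffding's inequality, predicting the majority label has excess risk at most $e^{-cn}$. This proves (a).

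### 6.2 Part (b)

Let $\mu$ be uniform on $\Omega$. The next lemma shows that, for exponents below $1$, the margin condition only needs checking at levels above $\delta$. A random perturbation repairs it at all lower levels.

**Lemma 7.** *Let $0<\alpha<1$. Suppose $\|g_0\|_\beta\le K$ and $\mu(|g_0|\le t)\le Kt^\alpha$ for all $t\ge\delta$. Then, for $M\ge M_0$,*
$$\mathcal R_n(\Omega)\ge c\,\delta\,\mu(|g_0|\le\delta/2),$$
*where $c$ and $M_0$ depend only on $K,\alpha,\beta,\Omega$.*

*Proof.* Let $x_i$ run through the points of $2h\mathbb Z^d$ for which $B(x_i,h)$ meets $\Omega$. Let the $\xi_i$ be independent and uniform on $[-1,1]$, and put
$$g_\xi=g_0+\delta\sum_i\xi_i\phi_{x_i,h}.$$
At each point of $\Omega$, at most $2^d$ bumps are nonzero and at least one equals $1$. Thus $\|g_\xi\|_\beta\le C$ and $|g_\xi-g_0|\le2^d\delta$. In particular, $\mu(|g_\xi|\le t)\le Ct^\alpha$ for $t\ge\delta$.

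For $t\le\delta$ and $x\in\Omega$ we have $\Pr(|g_\xi(x)|\le t)\le t/\delta$. This probability vanishes unless $|g_0(x)|\le(2^d+1)\delta$. So $E\mu(|g_\xi|\le t)\le C\delta^{\alpha-1}t$. Summing over $t=2^{-j}\delta$, the margin constant $W(\xi)=\sup_{t>0}t^{-\alpha}\mu(|g_\xi|\le t)$ satisfies
$$EW\le C+C\sum_{j\ge0}2^{-j(1-\alpha)}\le C'.$$

Fix a rule. Put $D=\{|g_0|\le\delta/2\}\cap\Omega$ and
$$F(\xi)=\int_D\mathbf 1\{|g_\xi|\ge\delta/4\}\,e_{g_\xi}\,d\mu\le\mu(D).$$
For $x\in D$ choose $i$ with $\phi_{x_i,h}(x)=1$. With probability at least some $c_d>0$, we have $|\xi_i|\ge7/8$ while the other coefficients active at $x$ have absolute sum at most $1/8$. This event is invariant under $\xi_i\mapsto-\xi_i$. On it, $|g_\xi(x)|\ge\delta/4$ and $g_\xi(x)$ has the sign of $\xi_i$. So (4) gives $EF\ge c_1\mu(D)$.

By Markov's inequality, $\Pr(W>M_1)\le c_1/2$ for a constant $M_1$. Hence some $\xi$ has $W(\xi)\le M_1$ and $F(\xi)\ge c_1\mu(D)/2$. The corresponding law lies in $\mathcal P$, and its excess risk is at least $c\delta F(\xi)$. ∎

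We now prove the lower bound in (b), for large $n$. Cases 1 and 2 are the standard constructions (cf. [RZ, LCK]).

**Case 1: $1\le\alpha\le1/\beta$.** Take $\lceil\delta^\alpha h^{-d}\rceil$ disjoint cubes $B(x_i,h)\subset\Omega$, and put
$$g_\sigma=\sum_i(2\sigma_i-1)(h-|x-x_i|)_+^\beta .$$
Then $\mu(0<|g_\sigma|\le t)\le C\delta^\alpha\min(1,t/\delta)^{1/\beta}\le Ct^\alpha$. Lemma 4, with one stage and $E_i=B(x_i,h/2)$, gives the lower bound $c\delta^{1+\alpha}$.

**Case 2: $\alpha=1<\beta$.** Take a number of order $h^{1-d}$ of disjoint cubes $B(x_i,2h)\subset\Omega$, centred on the hyperplane where the first coordinate $u$ vanishes. Put
$$g_\sigma=u+\delta\sum_i(2\sigma_i-1)\phi_{x_i,h}.$$
Since $\partial_ug_\sigma\ge1/2$, (MA) holds. Lemma 4 with $E_i=B(x_i,h)\cap\{|u|\le\delta/2\}$ gives $c\delta^2$.

**Case 3: $\alpha<1$ and $\alpha\beta\le d$.** Apply Lemma 7 to $g_0=\|x\|_2^{d/\alpha}$.

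**Case 4: $d=1$ and $1/\beta<\alpha<1$.** Let $k=\lfloor1/\alpha\rfloor$. The class with margin exponent $1/k$ is contained in the class with exponent $\alpha$. If $k=1$, use Case 2. If $k\ge2$, apply Lemma 7 with exponent $1/k$ to $g_0=x^k$. Both give $c\delta^{1+1/k}$.

**Case 5: $\alpha<1$, $d\ge2$, and $\Omega$ is a polytope or $d\ge4$.** There is a polynomial $u\ge0$ on $\Omega$ such that $\mu(u\le r)=cr^q$ for all small $r$, with $q\ge2$:

- on a polytope, take an affine function that vanishes on $\Omega$ only at one vertex, so that $q=d$;
- for $d\ge4$, take $u=\|x\|_2^2$, so that $q=d/2$.

Put $k=\lfloor1/\alpha\rfloor+1$, so that $1<k\alpha<2$, and set
$$\theta=\frac{k\alpha-1}{q-1}\in(0,1),\qquad w=\delta^{1/k},\qquad R=w^\theta,\qquad g_0=(u-R)^k .$$
This family exploits the instability of real sublevel exponents under perturbation, a phenomenon known from Varchenko [V].

For small $\rho$ we have $\mu(|u-R|\le\rho)\asymp\rho(R+\rho)^{q-1}$. If $\rho\ge w$, this is at most $C\rho^{1+\theta(q-1)}=C\rho^{k\alpha}$. So $g_0$ satisfies the hypothesis of Lemma 7, with $K$ independent of $n$. Also
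$$\mu(|g_0|\le\delta/2)\ge cwR^{q-1}=c\delta^\alpha .$$
Lemma 7 gives $c\delta^{1+\alpha}$.

These cases exhaust (b). The proof of Theorem 1 is now complete as well.

### 6.3 Part (c)

The product $g_0$ of the two coordinates satisfies $\mu(|g_0|\le t)\asymp t\log(1/t)$ for small $t$. Lemma 7 gives $\mathcal R_n(\Omega)\gtrsim\delta^2\log n$.

For the upper bound, by (1) it suffices to show that, uniformly over the class,
$$\mu(0<|g|\le t)\le Ct\log(e+1/t).\tag{14}$$
By Lemma 6 we may assume $\mu(g=0)=0$. Then $g$ belongs to the family $\mathcal F$ of functions with $\|g\|_\beta\le M$ and $\lambda(\Omega\cap\{|g|<t\})\le M^2t^\alpha$ for all $t$. By the Arzelà–Ascoli theorem and Fatou's lemma, $\mathcal F$ is compact for local $C^2$ convergence.

No $g\in\mathcal F$ has a point of $\Omega$ at which $g$, $\nabla g$ and $\det\nabla^2g$ all vanish. Indeed, in suitable orthonormal coordinates centred at such a point, $|g|\le C(s_1^2+|s_2|^3)$ locally. Thus $|g|\le Ct$ on the rectangle $|s_1|\le t^{1/2}$, $|s_2|\le t^{1/3}$.

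This rectangle meets the disc in area at least $2t^{5/6}-O(t)$. For a boundary point, this is because half of the rectangle lies in the tangent half-plane, and only area $O(t)$ of that half lies outside the disc. Letting $t\to0$ contradicts $\alpha>5/6$.

By compactness, $|g|+|\nabla g|+|\det\nabla^2g|\ge c$ on $\Omega$, uniformly in $\mathcal F$. Cover $\Omega$ by boundedly many squares $Q$ of a small fixed size, centred in $\Omega$. On each $Q$, one of the following holds throughout:
$$|g|\ge c',\qquad|\nabla g|\ge c',\qquad\text{or}\qquad|\nabla g(x)-\nabla g(y)|\ge c'|x-y| .$$
In the first case $Q$ contributes nothing to (14) for small $t$. In the other two, $|\nabla g(x)|\ge c''|x-x_Q|$ on $Q$, where $x_Q$ minimizes $|\nabla g|$ on $Q$.

The region $\{x\in Q:\rho\le|x-x_Q|\le2\rho\}$ is then covered by boundedly many squares of side comparable to $\rho$. They can be chosen so that, on each, one partial derivative of $g$ has absolute value at least $c\rho$. So $\{|g|\le t\}$ has area $O(t)$ in this region.

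Summing over dyadic $\rho\ge\sqrt t$, and adding the central square of area $O(t)$, proves (14). ∎
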